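# Sharp capacity bounds without curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Xiong proved six sharp upper bounds for the $p$-capacity in $\mathbb H^n$ and $\mathbb R^3$, using three inverse mean curvature flows. We prove all six, with their equality cases, without any curvature flow. The main step is a Steiner inequality for nonconvex three-dimensional domains, obtained by counting components of their intersections with balls. Five of the bounds then follow from Hölder's inequality, and three of these hold under weaker hypotheses. The remaining bound follows from one Dirichlet problem and an integration by parts.

## 1. Results

### Notation

Throughout, $K$ is a compact domain with smooth boundary $\Sigma$ and outward normal $\nu$. It lies either in $\mathbb H^n$, or in $\mathbb R^3$ equipped with a Minkowski norm $F$ (a norm that is smooth off the origin, with $D^2F^2>0$).

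In $\mathbb R^3$ all quantities are anisotropic:

- The distance is $d(x,y)=F^\circ(x-y)$, where $F^\circ$ is the dual norm. Thus balls are Wulff balls.
- The area element $d\mu$ is $F(\nu)$ times the Euclidean one, and $|\nabla f|$ means $F(Df)$.
- The principal curvatures $\kappa_i$ are the eigenvalues of $d\nu_F$, where $\nu_F=DF(\nu)$.
- The area of the unit sphere is $\omega=3|B_1|$. For the Euclidean norm, $\omega=4\pi$.

Put $H=\sum\kappa_i$, $H_+=\max(H,0)$, and
$$V=|K|,\quad A=\mu(\Sigma),\quad M=\int_\Sigma H\,d\mu,\quad M_+=\int_\Sigma H_+\,d\mu,\quad W=\int_\Sigma H^2d\mu .$$
As in [LLX], *mean convex* means $H>0$, and *star-shaped* means that $\Sigma$ is a smooth radial graph. The capacity $\operatorname{Cap}_p(K)$ is the infimum of $\int|\nabla f|^p$ over compactly supported Lipschitz functions equal to $1$ on $K$. We write $K_r=\{d(\cdot,K)<r\}$ and
$$m=n-1,\qquad \alpha=\frac{n-2}{n-1},\qquad \beta=\frac{3-p}{2(p-1)},\qquad C_p[P]=\Big(\int_0^\infty P(r)^{-\frac1{p-1}}dr\Big)^{1-p}.$$
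The isoperimetric function $I$ of $\mathbb H^n$ is defined by $|B_r|=I(|\partial B_r|)$.

### The theorem

The six parts below are the six main theorems of [LLX], in their original order.

**Theorem A (Li–Li–Xiong).**

**(1)** Let $K\subset\mathbb H^n$, $n\ge2$, be star-shaped and mean convex. Put $v_0(t)=I(Ae^t)$ and, for any function $v$,
$$T_v(t)=e^{\alpha t}(M-mV)+m\,v(t)+m\alpha\int_0^te^{\alpha(t-\sigma)}v(\sigma)\,d\sigma .$$
Then $\operatorname{Cap}_2(K)\le\big(\int_0^\infty dt/T_{v_0}\big)^{-1}$. For $n=2$ this bound is $2\pi/\operatorname{arsinh}(2\pi/A)$.

**(2)** Let $K\subset\mathbb H^2$ be convex, $p\ge3$, and $\bar M=(A^{p-2}\int_\Sigma H^{p-1}d\mu)^{1/(p-1)}$. Then
$$\operatorname{Cap}_p(K)\le\Big(\int_0^\infty (Ae^t)^{\frac{p-2}{p-1}}\big(A^2e^{2t}+\bar M^2-A^2\big)^{-1/2}dt\Big)^{1-p}.$$

**(3)** Let $K\subset\mathbb H^3$ be star-shaped and mean convex, and $1<p\le3$. Then
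$$\operatorname{Cap}_p(K)\le A^{\frac{3-p}2}\Big(\int_0^\infty e^{-\beta t}\big((W-4A-16\pi)e^{-t}+4Ae^t+16\pi\big)^{-1/2}dt\Big)^{1-p}.$$

In (1)–(3), equality holds exactly for geodesic balls.

**(4)** Let $K\subset\mathbb H^n$ be convex and $p>1$. Then
$$\operatorname{Cap}_p(K)\le C_p\Big[\int_\Sigma\prod_i(\cosh r+\kappa_i\sinh r)\,d\mu\Big],$$
with equality for balls.

**(5), (6)** Let $K\subset\mathbb R^3$ and $1<p<3$. In (5), $F$ is Euclidean and $\Sigma$ is connected. In (6), $F$ is arbitrary and $K$ is star-shaped and mean convex. Then $s:=W/(4\omega)-1\ge0$. If $s=0$, then $K$ is a ball of some radius $r_0$, and $\operatorname{Cap}_p(K)=(2\beta)^{p-1}\omega r_0^{3-p}$. If $s>0$, then
$$\operatorname{Cap}_p(K)<(2\beta)^{p-1}\omega^{\frac{p-1}2}(As)^{\frac{3-p}2}\theta^{1-p},\qquad \theta=\int_0^{s^\beta}(1+z^{1/\beta})^{-1/2}dz .$$

In the notation of [LLX], $M-mV=n(n-1)W_2(K)$.

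### Previous work

The proofs in [LLX] rest on three global existence theories:

- Parts (1)–(3) use Gerhardt's inverse mean curvature flow in $\mathbb H^n$ [G].
- Part (5) uses the weak flow of Huisken and Ilmanen [HI], its Hawking mass monotonicity, and the regularity of minimizing hulls. It refines bounds of Bray–Miao [BM] and Xiao [Xo].
- Part (6) uses Xia's anisotropic flow [Xa].

The recent extensions to mean convex domains by Jin, Wan and Xiao [JWX] also use Gerhardt's flow. Related inequalities have been proved by monotonicity formulas along level sets of $p$-harmonic functions [AFM, XYZ]. The elementary method of parallel surfaces is classical for convex bodies [PS], and [LLX] uses it for (4).

### What is new

We show that in dimension three the method of parallel surfaces does not need convexity.

**Theorem B (Steiner inequality).** We have $|K_r\setminus K|\le\int_0^rP(t)\,dt$ for all $r>0$ in each of the following cases.

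**(a)** $K\subset\mathbb R^3$ is connected, $F$ is any Minkowski norm, and
$$P(t)=A+M_+t+\omega t^2 .$$

**(b)** $K\subset\mathbb H^3$ is diffeomorphic to a ball, $H\ge0$, and
$$P(t)=A\cosh^2t+M\cosh t\sinh t+(A+4\pi)\sinh^2t .$$

This gives $\operatorname{Cap}_p(K)\le C_p[P]$. The bounds (3), (5) and (6) are exactly what this becomes after applying $M_+\le\sqrt{AW}$. In the same way, (2) is (4) followed by Hölder's inequality. So these bounds need no partial differential equation and no Hawking mass. The proof also gives more:

- (6) holds for **every connected $\Sigma$**, with no star-shapedness or curvature assumption.
- (3) holds for all $p>1$ and all mean convex domains diffeomorphic to a ball.
- (2) holds for all $p>2$.

Counting components is borrowed from Li and Li [LL]. They apply boundary Morse theory to intersections with half-spaces, and observe that for mean convex spheres every saddle joins two components. Related mean-width inequalities are due to Topping [T] and Miura [Mi]. Our additional observation is that the balls tangent to $\Sigma$ at a given point are nested. Each normal ray therefore contributes to the count on an initial interval, and a pointwise estimate finishes the proof. To my knowledge Theorem B is new.

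For (1) we use a $q$-harmonic function $u$ with $q$ near $1$, following the idea of Moser [Mo] and [AFM]. The simplification is to take a function of $|\nabla u|$, rather than of $u$, as the test function. It vanishes near critical points, so we need no regularity of level sets and no convergence to a flow. This argument is longer than the computation that follows Gerhardt's theorem in [LLX], but it replaces that theorem as well.

### Standard results used

Besides Sard's theorem, the area and coarea formulas and Gauss–Bonnet, we use the following.

**(S1) Morse theory with boundary** [L]. Consider a range of values in which a smooth function on $K$ has nonzero differential and restricts to a Morse function on $\Sigma$. Its sublevel sets change homotopy type only at those critical points of the restriction where the function increases into $K$. At such a point of index $k$, the descending $k$-cell in $\Sigma$ is attached.

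**(S2) Alexandrov's theorem** [A, HLMG], used only for equality cases. A closed connected embedded surface with constant $H$ in $\mathbb H^3$ or $(\mathbb R^3,F)$ bounds a ball.

The next two are used only for (1).

**(S3) Isoperimetric inequality** [BZ]. A bounded set of perimeter $a$ in $\mathbb H^n$ has volume at most $I(a)$. Among smooth domains, equality holds only for balls.

**(S4) The Dirichlet problem** ([Li] and Schauder theory). Let $\Omega\subset\mathbb H^n$ be smooth and bounded, and $q>1$. The minimizer of $\int_\Omega|\nabla u|^q$ with locally constant boundary values is $C^1$ on $\overline\Omega$. It is smooth up to the boundary wherever $\nabla u\ne0$, and it obeys the comparison principle.

## 2. Proof of the Steiner inequality

### Normal rays

For $y\in\Sigma$, order the curvatures so that $\kappa_1\le\kappa_2$, and put
$$\begin{aligned}
\Gamma(y,t)&=y+t\nu_F(y), & j_i&=1+t\kappa_i &&\text{in }\mathbb R^3,\\
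\Gamma(y,t)&=\exp_y(t\nu), & j_i&=\cosh t+\kappa_i\sinh t &&\text{in }\mathbb H^3 .
\end{aligned}$$
The Jacobian of $\Gamma$ with respect to $d\mu\,dt$ is $J=j_1j_2$.

Fix $x\notin\Sigma$ and let $d_x=d(x,\cdot)$. A point $y$ is critical for $d_x|_\Sigma$ exactly when $x=\Gamma(y,t)$ for some $t$. In that case $|t|=d(x,y)$, and $d_x$ increases into $K$ exactly when $t>0$. We call a pair $(y,t)$ with $\Gamma(y,t)=x$ and $t>0$ a *foot* of $x$.

At a critical point, the signature of the Hessian of $d_x|_\Sigma$ is given by the signs of $j_1,j_2$. In $\mathbb H^3$ its eigenvalues are $j_i/|\sinh t|$. In $\mathbb R^3$, let $Q$ be the positive definite form $D^2F^\circ(\nu_F)|_{T_y\Sigma}$. Differentiating $DF^\circ(\nu_F)=\nu/F(\nu)$ gives $Q(d\nu_F\,\cdot,\cdot)=\langle d\nu\,\cdot,\cdot\rangle/F(\nu)$. Hence the Hessian is $|t|^{-1}Q((\mathrm{Id}+t\,d\nu_F)\,\cdot,\cdot)$.

For almost every $x$, the function $d_x|_\Sigma$ is Morse with distinct critical values. Indeed, it is Morse when $x$ is a regular value of $\Gamma$, and Sard's theorem applies. Near such an $x$, the finitely many critical points $y_i(x)$ vary smoothly. The value and differential of $x\mapsto d(x,y_i(x))$ determine the distance and direction from $x$ to $y_i$. So two critical values can agree only along a hypersurface. We call the remaining regular values *generic*.

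### Counting components

Let $B_{y,t}$ be the open ball of radius $t>0$ centred at $\Gamma(y,t)$. By the triangle inequality, **these balls increase with $t$**.

Suppose $j_1<0<j_2$ at $(y,t)$. Take a short arc in $\Sigma$ through $y$ in the $\kappa_1$-direction. Its two halves, with $y$ removed, lie in $B_{y,t}$. We say that $(y,t)$ *closes a loop* if they lie in the same component of $K\cap B_{y,t}$. Set
$$\mathcal L=\{(y,t):\ t>0,\text{ and either } j_2<0\text{ or }(y,t)\text{ closes a loop}\}.$$
This set is open, because a path joining the ends of the arc persists under small changes of $(y,t)$.

Let $x$ be generic, and follow the number $b_0$ of components of $K\cap B_r(x)$ as $r$ grows. For small $r$ it is $\mathbf 1_K(x)$. By (S1) it changes only at the feet $(y,t)$ of $x$, where $B_t(x)=B_{y,t}$:

- A foot of index $0$ creates a component, and has $J>0$.
- A foot of index $1$ that closes no loop joins two components, and has $J<0$.
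- A foot in $\mathcal L$ leaves $b_0$ unchanged.

Therefore
$$b_0\big(K\cap B_r(x)\big)=\mathbf 1_K(x)+\sum_{\substack{\text{feet }(y,t)\notin\mathcal L\\ t<r}}\operatorname{sgn}J(y,t).\tag{2.1}$$
The left side is at least $\mathbf 1_{K_r}(x)$. Integrating in $x$ and using the area formula gives
$$|K_r\setminus K|\le\int_{(\Sigma\times(0,r))\setminus\mathcal L}J\,d\mu\,dt.\tag{2.2}$$

### Proof of (b)

Since $\kappa_2\ge0$, no foot has index $2$. So the first Betti number of $K\cap B_r(x)$ never decreases. A foot that closes a loop would increase it, whereas $b_1(K)=0$. Thus no foot of a generic point lies in $\mathcal L$, and (2.1) and (2.2) hold with $\mathcal L$ omitted.

By Gauss–Bonnet, $\int_\Sigma\kappa_1\kappa_2\,d\mu=A+4\pi$. Hence $\int_\Sigma J\,d\mu=P(t)$. ∎

### Proof of (a)

Let
$$\tau(y)=\inf\{t:(y,t)\in\mathcal L\}\in(0,\infty],\qquad U=\{y:\tau(y)=\infty\}.$$
The function $\tau$ is measurable because $\mathcal L$ is open. Since the balls $B_{y,t}$ increase, two half-arcs that are connected in $K\cap B_{y,t}$ stay connected for larger $t$. The inequalities $j_i<0$ also persist. Hence $(y,t)\in\mathcal L$ whenever $t>\tau(y)$ and $j_2\ne0$. Up to a null set, the complement of $\mathcal L$ is therefore $\{t<\tau(y)\}$.

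First we show that
$$\int_U\kappa_1\kappa_2\,d\mu=\omega.\tag{2.3}$$
Take $r=\infty$ in (2.1). The left side is $1$, because $K$ is connected. Integrate over $x\in B_R(0)$. Since $F^\circ(\Gamma(y,t))=t+O(1)$ and $J=1+tH+t^2\kappa_1\kappa_2$, we get
$$\frac\omega3R^3=\int_\Sigma\int_0^{\min(R,\tau(y))}(1+tH+t^2\kappa_1\kappa_2)\,dt\,d\mu+O(R^2).$$
Divide by $R^3$ and let $R\to\infty$. Dominated convergence gives (2.3).

Next, for $0<t<\tau(y)$,
$$J(y,t)\le 1+tH_+(y)+t^2\kappa_1\kappa_2\,\mathbf 1_U(y).\tag{2.4}$$
This is clear if $y\in U$. If $y\notin U$, then $\kappa_1<0$, and there are two cases. If $\kappa_2\ge0$, then $J\le1+tH$. If $\kappa_2<0$, then $j_1<1$ and $0\le j_2<1$, so $J\le1$.

For $t\ge\tau(y)$ we have $y\notin U$, so the right side of (2.4) is positive. We may therefore bound (2.2) by the integral of that right side over all of $\Sigma\times(0,r)$. By (2.3), this integral is $\int_0^r(A+M_+t+\omega t^2)\,dt$. ∎

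## 3. Proof of parts (2)–(6)

The classical test function of [PS] needs only a volume bound.

**Lemma.** Let $P>0$ be continuous and nondecreasing, with $|K_r\setminus K|\le\int_0^rP$ for all $r$. Then $\operatorname{Cap}_p(K)\le C_p[P]$ for every $p>1$. Equality holds if $K$ is a ball and $P(r)$ is the area of $\partial K_r$.

*Proof.* Put $c=\int_0^RP^{-1/(p-1)}$ and
$$f(x)=\frac1c\int_{\min(d(x,K),R)}^RP^{-\frac1{p-1}} .$$
Outside $K$ we have $|\nabla f|^p\le c^{-p}\eta(d(\cdot,K))$ almost everywhere, where $\eta=P^{-p/(p-1)}\mathbf 1_{(0,R)}$. Since $\eta$ is nonincreasing, the layer-cake formula gives
$$\int|\nabla f|^p\le c^{-p}\int_0^\infty\eta P=c^{1-p}.$$
Now let $R\to\infty$.

If $K$ is a ball, the volume element outside $K$ is $A^{-1}P(r)\,dr\,d\mu$. Any admissible $f$ has $\int|\partial_rf|\,dr\ge1$ on each normal ray. Hölder's inequality gives $\int|\partial_rf|^pP\,dr\ge C_p[P]$, and we average over the rays. ∎

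**Part (4).** The outward normal rays cover the exterior of $K$, with positive Jacobian $\prod_i(\cosh r+\kappa_i\sinh r)$. Apply the Lemma. (This is also the proof in [LLX].) ∎

**The bounds (2), (3), (5) and (6).** In $\mathbb H^2$, take $P=A\cosh r+M\sinh r$ as in (4), and take $\bar M$ as in (2). In dimension three, take $P$ from Theorem B and put $\bar M=\sqrt{AW}$. In $\mathbb R^3$ we assume only that $\Sigma$ is connected, which implies that $K$ is connected.

By Hölder's inequality $M_+\le\bar M$, with equality only if $H$ is constant. Let $\bar P$ be $P$ with its coefficient $M$ or $M_+$ replaced by $\bar M$. Then
$$\operatorname{Cap}_p(K)\le C_p[P]\le C_p[\bar P].\tag{3.1}$$
Both inequalities are equalities for balls. If $K$ is not a ball, then $H$ is not constant, by (S2) or because a closed curve of constant curvature is a circle. The second inequality is then strict, since the integrals converge.

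It remains to compute $C_p[\bar P]$. In each case $\bar P(0)=A$ and $(\bar P')^2=\Phi(\bar P)$, as follows.

| Space | $\bar P(r)$ | $\Phi(a)$ |
|---|---|---|
| $\mathbb H^2$ | $A\cosh r+\bar M\sinh r$ | $a^2+\bar M^2-A^2$ |
| $\mathbb H^3$ | $(A+2\pi)\cosh2r+\frac12\bar M\sinh 2r-2\pi$ | $4a^2+16\pi a+A(W-4A-16\pi)$ |
| $\mathbb R^3$ | $A+\bar Mr+\omega r^2$ | $4\omega(a+sA)$ |

The substitution $\bar P(r)=Ae^t$ gives
$$C_p[\bar P]=\Big(\int_0^\infty(Ae^t)^{\frac{p-2}{p-1}}\,\Phi(Ae^t)^{-1/2}dt\Big)^{1-p}.$$
The first row is (2). Since $\frac{p-2}{p-1}=\frac12-\beta$, the second row is (3). The third row gives
$$(4\omega)^{\frac{p-1}2}A^{\frac{3-p}2}\Big(\int_0^\infty e^{-\beta t}(1+se^{-t})^{-1/2}dt\Big)^{1-p}.$$
For $s>0$, the substitution $z=(se^{-t})^\beta$ turns the integral into $\theta/(\beta s^\beta)$. This is the bound in (5) and (6). It is strict, because balls have $s=0$.

**The alternative $s=0$.** By (2.3),
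$$W\ge\int_UH^2d\mu\ge4\int_U\kappa_1\kappa_2\,d\mu=4\omega,$$
so $s\ge0$. If $s=0$, then $H=0$ almost everywhere off $U$, and $\kappa_1=\kappa_2$ almost everywhere on $U$. By continuity, $d\nu_F=\frac H2\,dy$ on the nonempty open set $\{H\ne0\}$.

Taking the exterior derivative shows that $H$ is locally constant on this set, hence constant on the connected surface $\Sigma$. So $\nu_F-\frac H2y$ is constant, and $K$ is a ball of some radius $r_0$. By the Lemma its capacity is
$$C_p[\omega(r_0+r)^2]=(2\beta)^{p-1}\omega r_0^{3-p}.\qquad∎$$

## 4. Proof of part (1)

Fix a smooth function $f$ with $f=1$ on $(-\infty,0]$ and $f=0$ on $[L,\infty)$. Put
$$\psi(t)=\int_t^\infty e^{\alpha(\sigma-t)}f'(\sigma)^2d\sigma,\qquad\text{so that}\qquad-\psi'=f'^2+\alpha\psi\ge0 .$$
Let $r$ be the distance from the star centre. Choose $R_0$ with $K\subset B_{R_0-1}$, and set $R=R_0+L+1$ and $\Omega=B_R\setminus K$.

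For small $\varepsilon\in(0,1)$ let $q=1+\varepsilon$. Let $u$ minimize $\int_\Omega|\nabla u|^q$ with $u=1$ on $\Sigma$ and $u=0$ on $\partial B_R$. Write
$$g=|\nabla u|,\qquad\phi=-\varepsilon\log g\in(-\infty,\infty].$$
Our test function is $f(\phi)$. All limits below are as $\varepsilon\to0$, with $f$ and $\Omega$ fixed.

### Step 1. Boundary values

Suppose $\zeta$ is smooth on $\overline\Omega$, with $\nabla\zeta\ne0$, and its level sets have mean curvature $H_\zeta>|\nabla\zeta|$. The $q$-Laplacian of $e^{-\zeta/\varepsilon}$ is a negative multiple of $H_\zeta-|\nabla\zeta|+O(\varepsilon)$. So $e^{-\zeta/\varepsilon}$ is a supersolution for small $\varepsilon$. We use this twice.

First take $\zeta=r-R_0$, for which $H_\zeta=m\coth r>1$. Comparison gives
$$0\le u\le e^{-(r-R_0)/\varepsilon}-e^{-(L+1)/\varepsilon}.$$
Hence $\phi\ge L+1+\varepsilon\log\varepsilon>L$ on $\partial B_R$.

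Next, in the Poincaré ball centred at the star centre, write exterior points as $\lambda y$ with $y\in\Sigma$ and $\lambda\ge1$. Let $H_e$ and $\nu_e$ be the Euclidean mean curvature and normal of $\Sigma$. The conformal change formula for mean curvature gives
$$\frac{H_{\log\lambda}}{|\nabla\log\lambda|}=\langle y,\nu_e\rangle H_e(y)+\frac{2m\lambda^2\langle y,\nu_e\rangle^2}{1-\lambda^2|y|^2},$$
with Euclidean products on the right. This is positive at $\lambda=1$ by hypothesis, and it increases with $\lambda$. So we may take $\zeta=c\log\lambda$, where $c>0$ depends only on $K$. Thus
$$u\le\lambda^{-c/\varepsilon}.\tag{4.1}$$
Both sides equal $1$ on $\Sigma$. For small $\varepsilon$ it follows that $g\ge1$, and so $\phi\le0$, on $\Sigma$.

Let $E=\int_\Sigma g^\varepsilon d\mu$. Testing the equation $\operatorname{div}(g^{q-2}\nabla u)=0$ with $\min(u,\delta)$ gives
$$\int_{\{u<\delta\}}g^q=\delta E\qquad(0<\delta\le1).\tag{4.2}$$
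In particular, $E$ is the minimal energy. The competitor $(1-d(\cdot,K)/\varepsilon)_+$ shows that $E\le A+o(1)$. Since $1\le e^{-\alpha\phi}\le g^\varepsilon$ on $\Sigma$, we conclude that
$$\int_\Sigma\psi(\phi)H\,d\mu=\psi(0)\int_\Sigma e^{-\alpha\phi}H\,d\mu\longrightarrow\psi(0)M.\tag{4.3}$$

### Step 2. Integration by parts

Where $g>0$, let $N=-\nabla u/g$ and
$$Y=(\operatorname{div}N)N-\nabla_NN.$$
The equation for $u$ reads $\operatorname{div}(e^{-\phi}N)=0$, that is, $\operatorname{div}N=\partial_N\phi$. Also $\nabla_NN=\nabla^\top\log g=-\varepsilon^{-1}\nabla^\top\phi$, where $\top$ denotes projection onto $N^\perp$. Hence
$$\langle Y,\nabla\phi\rangle=(\partial_N\phi)^2+\varepsilon^{-1}|\nabla^\top\phi|^2\ge|\nabla\phi|^2 .$$
Let $h=\nabla N|_{N^\perp}$, a symmetric operator with trace $\operatorname{div}N$. Commuting derivatives and using $|h|^2\ge(\operatorname{tr}h)^2/m$ gives
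$$\operatorname{div}Y=(\operatorname{div}N)^2-|h|^2-\operatorname{Ric}(N,N)\le\alpha|\nabla\phi|^2+m .$$
Together these imply
$$\operatorname{div}\big(\psi(\phi)Y\big)\le-|\nabla f(\phi)|^2+m\psi(\phi).$$

Both $f(\phi)$ and $\psi(\phi)$ vanish near the critical points of $u$ and near $\partial B_R$. On $\Sigma$ we have $f(\phi)=1$ and $\langle Y,\nu\rangle=H$. So $f(\phi)$ extends to an admissible function, and the divergence theorem gives
$$\operatorname{Cap}_2(K)\le\int_\Sigma\psi(\phi)H\,d\mu+m\int_\Omega\psi(\phi).\tag{4.4}$$

### Step 3. The volume term

By the layer-cake formula,
$$\int_\Omega\psi(\phi)=\int_{\mathbb R}(-\psi'(t))\,|\{\phi\le t\}|\,dt.$$
Chebyshev's inequality and (4.2) give
$$|\{\phi\le t,\ u<\delta\}|\le\delta Ee^{qt/\varepsilon},\qquad |\{\phi\le t\}|\le Ee^{qt/\varepsilon}.\tag{4.5}$$
By the second bound, the range $t<0$ contributes $o(1)$.

Now fix $0<t<t'$ and take $\delta=e^{-t'/\varepsilon}$. The first bound in (4.5) tends to $0$, so
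$$|\{\phi\le t\}|\le|\{u\ge\delta\}|+o(1).$$
By the coarea formula, Hölder's inequality and (4.2), the mean perimeter of the sets $K\cup\{u>\sigma\}$ over $0<\sigma<\delta$ is
$$\frac1\delta\int_{\{u<\delta\}}g\le(Ee^{t'})^{1/q}|\Omega|^{\varepsilon/q}=Ae^{t'}+o(1).$$
Each of these sets contains $K\cup\{u\ge\delta\}$. So (S3) gives $V+|\{u\ge\delta\}|\le I(Ae^{t'})+o(1)$. Also, $\{u\ge\delta\}\subset\{\lambda\le e^{t'/c}\}$ by (4.1). Letting $t'\downarrow t$, we obtain
$$V+\limsup|\{\phi\le t\}|\le v(t):=\min\big\{v_0(t),\ V+|\{1\le\lambda\le e^{t/c}\}|\big\}.\tag{4.6}$$
The function $v$ does not depend on $f$. The second entry of the minimum is needed only for the equality case.

### Step 4. Conclusion

Insert (4.3) and (4.6) into (4.4). Fatou's lemma applies on $[0,L]$ because all the volumes are at most $|\Omega|$. Using $-\psi'=f'^2+\alpha\psi$ and Fubini's theorem, we get
$$\operatorname{Cap}_2(K)\le\psi(0)(M-mV)+m\int_0^\infty(f'^2+\alpha\psi)\,v\,dt=\int_0^\infty f'^2\,T_v\,dt .$$
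Since $V\le v\le v_0$, we have $0<Me^{\alpha t}\le T_v\le T_{v_0}$. Let $-f'$ approach in $L^2(0,L)$ the multiple of $1/T_v$ with integral $1$, and then let $L\to\infty$. This gives
$$\operatorname{Cap}_2(K)\le\Big(\int_0^\infty\frac{dt}{T_v}\Big)^{-1}\le\Big(\int_0^\infty\frac{dt}{T_{v_0}}\Big)^{-1}.\tag{4.7}$$

For $n=2$, Gauss–Bonnet gives $M-V=2\pi$, and $I(a)=\sqrt{4\pi^2+a^2}-2\pi$. Thus $T_{v_0}=\sqrt{4\pi^2+A^2e^{2t}}$, which yields the stated closed form. The last integral in (4.7) is finite for every $n\ge2$.

If $K$ is not a ball, then $v(0+)=V<I(A)=v_0(0)$ by (S3). So the second inequality in (4.7) is strict.

If $K$ is a ball, let $B_r$ be the concentric ball with boundary area $Ae^t$. Its total mean curvature equals $T_{v_0}(t)$, because both solve $(T-mv_0)'=\alpha T$ with $T(0)=M$. Since $dt=m\coth r\,dr$, we have $dt/T_{v_0}=dr/|\partial B_r|$. Equality in (4.7) now follows from the Lemma. ∎

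## References

[A] A. D. Alexandrov, *A characteristic property of spheres*, Ann. Mat. Pura Appl. 58 (1962).

[AFM] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Minkowski inequalities via nonlinear potential theory*, Arch. Ration. Mech. Anal. 244 (2022).

[BM] H. Bray, P. Miao, *On the capacity of surfaces in manifolds with nonnegative scalar curvature*, Invent. Math. 172 (2008).

[BZ] Yu. D. Burago, V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.

[G] C. Gerhardt, *Inverse curvature flows in hyperbolic space*, J. Differential Geom. 89 (2011).

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[HLMG] Y. He, H. Li, H. Ma, J. Ge, *Compact embedded hypersurfaces with constant higher order anisotropic mean curvatures*, Indiana Univ. Math. J. 58 (2009).

[JWX] X. Jin, Y. Wan, J. Xiao, *Sharp $p$-capacity estimates via quermassintegrals in hyperbolic space*, arXiv:2608.17315.

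[L] F. Laudenbach, *A Morse complex on manifolds with boundary*, Geom. Dedicata 153 (2011).

[Li] G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).

[LL] J. Li, X. Li, *Minkowski inequality for surfaces*, arXiv:2612.06212; *Minkowski inequality for mean-convex spheres*, arXiv:2612.04335.

[LLX] H. Li, R. Li, C. Xiong, *Sharp upper bounds for the capacity in the hyperbolic and Euclidean spaces*, arXiv:2306.09009.

[Mi] T. Miura, *Topping's diameter conjecture for immersed surfaces*, arXiv:2611.01589.

[Mo] R. Moser, *The inverse mean curvature flow and $p$-harmonic functions*, J. Eur. Math. Soc. 9 (2007).

[PS] G. Pólya, G. Szegő, *Isoperimetric Inequalities in Mathematical Physics*, Princeton, 1951.

[T] P. M. Topping, *Sharp diameter estimates via integral geometry*, arXiv:2610.34367.

[Xa] C. Xia, *Inverse anisotropic mean curvature flow and a Minkowski type inequality*, Adv. Math. 315 (2017).

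[Xo] J. Xiao, *The $p$-harmonic capacity of an asymptotically flat 3-manifold with non-negative scalar curvature*, Ann. Henri Poincaré 17 (2016).

[XYZ] C. Xia, J. Yin, X. Zhou, *New monotonicity for $p$-capacitary functions in 3-manifolds with nonnegative scalar curvature*, arXiv:2306.00744.
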